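\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Crossover times in bipartite networks\\ with arbitrary monotone switching rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider hard-core dynamics on a finite bipartite graph, a model for wireless networks in which neighbouring nodes cannot transmit together. Initially one part of the graph is active. The activation rates decrease in time on that part and increase on the other, which eventually takes over. Borst, den Hollander, Nardi and Taati showed that the crossover time is asymptotically exponential with a time-dependent rate. They required polynomial activation rates, an isoperimetric assumption and an assumption on energy barriers.

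We prove a non-asymptotic form of this law for every bipartite graph and all monotone rates. The rates may depend on the node, have jumps, and vary arbitrarily fast. The error is linear in one quantity computed from the process with frozen rates, and this order is optimal. For polynomial rates, the two assumptions are thereby replaced by a necessary and sufficient condition. The condition holds under the isoperimetric assumption alone, and on every connected vertex-transitive bipartite graph. On these graphs we also find the limit law when the crossover is delayed until the decreasing rate is about to vanish.
\end{abstract}

\section{Introduction}

Section~\ref{s:back} describes the problem and earlier work. Section~\ref{s:model} sets up the model, and Section~\ref{s:main} states the results.

\subsection{Motivation and background}\label{s:back}

\paragraph*{Random access with time-varying rates}
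Suppose that the interference graph of a wireless network is bipartite, with parts $U$ and $V$. At high activation rates the nodes of $U$ can hold the medium for a long time. Meanwhile their queues drain and the queues in $V$ grow. Activation rates that follow the queue lengths therefore fall on $U$ and rise on $V$. The time $T_v$ at which $V$ has taken over measures how long $V$ is starved.

\paragraph*{Earlier work}
Constant rates were analysed by den Hollander, Nardi and Taati~\cite{HNT}. The closest result to ours is due to Borst, den Hollander, Nardi and Taati~\cite[Theorem~1.3]{BHNT}. It says that the probability of $T_v>t$ is asymptotically $\exp(-\int_0^t\nu(s)\,\dd s)$, where $\nu(s)$ is the escape rate of the process frozen at time $s$. There are three restrictions:
\begin{itemize}[itemsep=0pt]
\item The rates are of polynomial order in linear functions of time.
\item The graph is complete bipartite or satisfies an isoperimetric hypothesis (their Assumption~1.1).
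\item The largest intermediate barrier $\check\Gamma$ and the main barrier $\Gamma$ satisfy $\check\Gamma=o(\sqrt{\Gamma})$ (their Assumption~1.2).
\end{itemize}
The authors expect that the last restriction can be weakened, and leave open when it holds on the two-dimensional torus.

Leading-order asymptotics for queue-dependent rates were obtained in~\cite{BHNS1} for complete bipartite graphs, and in~\cite{BHNS2} for general bipartite graphs with polynomial rates that are much larger on $V$ than on $U$. Exit times of time-inhomogeneous diffusions have been studied for slowly varying coefficients~\cite{Ber} and for nearly time-independent ones~\cite{AV}. For time-homogeneous chains, exponential approximations with explicit errors are well developed (see~\cite{FMNS} and its references). The bounds below need neither slow variation nor closeness to a time-homogeneous process.

\paragraph*{Borrowed tools}
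The monotone coupling and the decomposition into excursions come from~\cite{HNT,BHNT}. Reversible measures that increase in time are the basis of~\cite{DHZ,Mou}. Montanari and Saberi~\cite{MS} showed that optimal paths of the Ising model can be taken monotone, and Lemma~\ref{l:chain} is an analogue of that fact. Taking the union of a configuration with a reference path is a standard way to exclude deep wells~\cite{BdH,HNT}.

\subsection{Mathematical formulation}\label{s:model}

\paragraph*{The model}
Let $G$ be a finite bipartite graph with non-empty parts $U$ and $V$, and write $N(\cdot)$ for sets of neighbours. An active node deactivates at rate $1$. An inactive node $i$ without active neighbours activates at rate $\lambda_i(t)\in(0,\infty)$. Throughout, the rates are \emph{monotone}: $\lambda_i$ is non-increasing for $i\in U$ and non-decreasing for $i\in V$. Let $u$ and $v$ be the configurations whose sets of active nodes are $U$ and $V$, respectively.

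We encode a configuration by \emph{the set of nodes at which it differs from $u$}, that is, its inactive nodes in $U$ and its active nodes in $V$. The state space of the process $X$ becomes
\[
\cX=\{x\subseteq U\cup V\colon N(x\cap V)\subseteq x\},\qquad u=\varnothing,\quad v=U\cup V,\qquad n:=|\cX|\geq3 .
\]
It is closed under unions and intersections. A node $i\in U$ is added at rate $1$ and removed at rate $\lambda_i(t)$. A node $j\in V$ is added at rate $\lambda_j(t)$ and removed at rate $1$. Moves leaving $\cX$ are suppressed. Write $q_t(x,y)$ for these rates and $Q_t$ for the generator. It is reversible with respect to the weights
\begin{equation}\label{e:w}
w_t(x):=\prod_{j\in x\cap V}\lambda_j(t)\prod_{i\in x\cap U}\lambda_i(t)^{-1}.
\end{equation}
Note that $w_t(u)=1$ and that every $w_t(x)$ is non-decreasing in $t$.

\paragraph*{Notation}
The process started from $x$ at time $s$ has law $\PP_{s,x}$, and $\PP_u:=\PP_{0,u}$. The time-homogeneous process with generator $Q_s$, called the \emph{frozen process}, has law $\PP^{(s)}_x$. The hitting time of a state or set $B$ is $T_B$. We write $f\asymp g$ when $f=O(g)$ and $g=O(f)$.

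\paragraph*{Escape rate and defect}
Put
\begin{equation}\label{e:nu}
h_s(x):=\PP^{(s)}_x(T_u<T_v),\qquad
\nu(s):=\sum_{x\neq u}q_s(u,x)\,[1-h_s(x)],\qquad
\Lambda(t):=\int_0^t\nu(s)\,\dd s .
\end{equation}
The escape rate $\nu$ is the quantity denoted by $\check\nu$ in~\cite{BHNT}. The \emph{defect} is
\[
\delta(s):=\nu(s)\,\EE^{(s)}_u[T_v]-1,\qquad \bar\delta(t):=\sup_{0\le s\leq t}\delta(s).
\]
Before $T_v$, the frozen process spends mean time $1/\nu(s)$ at $u$. So $\delta(s)$ is the mean time it spends elsewhere, divided by the mean time it spends at $u$.

\paragraph*{Stochastic ordering}
Consider two processes $X,X'$ such that at all times $\lambda_i'\leq\lambda_i$ on $U$ and $\lambda_j'\geq\lambda_j$ on $V$. If $X\subseteq X'$ initially, then they can be coupled so that $X\subseteq X'$ forever. Indeed, at a node where they agree, $X'$ adds the node at least as fast as $X$, and removes it no faster. We call this property \emph{monotonicity}. It implies that $h_s(x)$ is non-increasing in $x$ and in $s$, and that $\nu$ is non-decreasing.

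\subsection{Main theorems}\label{s:main}

\paragraph*{Target}
We want to estimate
\[
\cE(t):=\sup_{0\le s\leq t}\big|\PP_u(T_v>s)-\ee^{-\Lambda(s)}\big| .
\]

\begin{theorem}[\textbf{Crossover law for monotone rates}]\label{t:main}
Let $G$ be any finite bipartite graph with any monotone rates, and put $A:=28\,n^24^n$. For every $t\geq0$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cE(t)\leq A\,\bar\delta(t)$.
\item If $A\,\bar\delta(t)\leq\frac16$, then $\big|\log\PP_u(T_v>t)+\Lambda(t)\big|\leq 6A\,\bar\delta(t)\,[1+\Lambda(t)]$.
\item $\cE(t)\leq2\bar\delta(t)+2\sqrt{\bar\delta(t)\log[\nu(t)/\nu(0)]}$.
\end{enumerate}
\end{theorem}

Part (i) does not depend on how fast or how far the rates move, and part (iii) does not depend on the size of the graph. The next result shows that the linear order in (i) is optimal on every graph, and that no bound has both kinds of uniformity.

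\begin{proposition}[\textbf{Sharpness}]\label{p:sharp}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every graph and all constant rates, $\cE(1/\nu)\geq\frac15\min\{\delta,1\}$.
\item For every $\eta\in(0,1)$ there are a tree $G$, monotone rates and a time $t$ such that $\bar\delta(t)\leq2\eta$, $\Lambda(t)\leq\eta$ and $\PP_u(T_v>t)\leq\eta$.
\end{enumerate}
\end{proposition}

\paragraph*{Size of the defect}
Let $I(k):=\min\{|N(B)|\colon B\subseteq V,\ |B|=k\}$. Following~\cite{HNT}, distinct nodes $j_1,\dots,j_k\in V$ form an \emph{isoperimetric numbering} if $|N(\{j_1,\dots,j_l\})|=I(l)$ for all $l\leq k$.

\begin{assumption}[\textbf{Symmetry or isoperimetry}]\label{a:geo}
The graph is connected and $|U|\geq2$. The rates equal $\lambda_U\geq1$ on $U$ and $\lambda_V\geq1$ on $V$. Moreover, at least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
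\item The automorphisms of $G$ that preserve $V$ act transitively on $V$.
\item For some $k\geq1$ with $\lambda_V^k>\lambda_U^{I(k)-1}$, every $j\in V$ is the first node of an isoperimetric numbering of length $k$.
\end{enumerate}
\end{assumption}

In both cases the nodes of $V$ have a common degree $d\geq2$. Case (a) needs no isoperimetric information and no relation between $\lambda_U$ and $\lambda_V$.

\begin{theorem}[\textbf{Order of the defect}]\label{t:defect}
Under Assumption~\textup{\ref{a:geo}}, $\lambda_U^{-1}\leq\delta\leq n^4\lambda_U^{-1}$. Consequently, if the assumption holds at all times in $[0,t]$, then $\cE(t)\leq An^4/\lambda_U(t)$.
\end{theorem}

\paragraph*{Polynomial rates}
Finally, fix positive constants $c_U,c_V,\mu_U,\mu_V,\beta_U,\beta_V$, and let $\lambda\to\infty$ in
\begin{equation}\label{e:poly}
\lambda_U(t)=\big([c_U\lambda-\mu_Ut]^+\big)^{\beta_U},\qquad
\lambda_V(t)=(c_V\lambda+\mu_Vt)^{\beta_V}.
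\end{equation}
Here $\lambda_U$ vanishes from time $t_*:=c_U\lambda/\mu_U$ onwards. We keep the definition~\eqref{e:nu} at such times, so that $\nu=|U|$ there when $G$ is connected.

\begin{theorem}[\textbf{Crossover law for polynomial rates}]\label{t:poly}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $G$ and $\theta\in(0,1)$, $\cE(\theta t_*)=O(\delta(0))$. Moreover, $\cE(\theta t_*)\to0$ if and only if $\delta(0)\to0$ or $\lambda\nu(0)\to0$. In the latter case $\PP_u(T_v\leq\theta t_*)\to0$.
\end{enumerate}
Suppose now that Assumption~\textup{\ref{a:geo}} holds at time $0$ for all large $\lambda$.
\begin{enumerate}[label=\textup{(\roman*)},start=2]
\item If $\beta_U(d-1)\leq1$, then $\cE(\infty)\to0$. If also $\lambda\nu(0)\to0$, then there is a $\kappa\in(0,1)$ such that $\psi(\sigma):=\lim_{\lambda\to\infty}\lambda^\kappa\nu(t_*-\lambda^\kappa\sigma)$ exists and
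\[
\lim_{\lambda\to\infty}\PP_u\Big(\frac{t_*-T_v}{\lambda^\kappa}<\sigma\Big)=\exp\Big(-\int_\sigma^\infty\psi(r)\,\dd r\Big),\qquad\sigma>0 .
\]
The limit is a probability law on $(0,\infty)$. It is a Fr\'echet law when $\beta_U$ is irrational.
\item If $\beta_U(d-1)>1$, then $T_v-t_*$ converges in law to a real random variable that is unbounded above, and $\cE(\infty)\not\to0$.
\end{enumerate}
\end{theorem}

\paragraph*{Comparison with the earlier theorem}
Assumption~1.1 of~\cite{BHNT} implies Assumption~\ref{a:geo} at time $0$ for large $\lambda$. Complete bipartite graphs satisfy (a). Hypothesis (H2) of~\cite{HNT}, where graphs are connected, provides numberings from every $j\in V$ of a length $k$ with $\beta_UI(k)\leq\beta_Vk$, which gives (b).

Hence the energy-barrier assumption of~\cite{BHNT} can be dropped, and the error on $[0,\theta t_*]$ is $O(\lambda^{-\beta_U})$. By Theorem~\ref{t:defect}, this remains true for monotone rates that are only comparable to~\eqref{e:poly}. Part (iii) of Theorem~\ref{t:poly} also corrects a boundary case: \cite[Theorem~1.3(ii)]{BHNT} includes the claim $\PP_u(T_v>t_*)\to0$, which holds exactly when $\beta_U(d-1)\leq1$.

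We do not identify the law of $T_v$ on graphs where the defect stays large. Nor do we find the best constant $A$. In particular, Proposition~\ref{p:sharp}(ii) uses node-dependent rates, so it does not exclude a universal constant for rates of the form $(\lambda_U,\lambda_V)$.

\begin{example}[\textbf{Tori and other transitive graphs}]
Case (a) covers every connected vertex-transitive bipartite graph with $|U|\ge2$, including even tori of any dimension, hypercubes and honeycomb tori. On these graphs $\cE(t)=O(1/\lambda_U(t))$ for all monotone $\lambda_U,\lambda_V\geq1$, for instance logarithmic, exponential or step functions of time. The torus example of~\cite{BHNT} thus becomes unconditional. On the square torus with sides at least $4$ we have $d=4$, so the threshold in Theorem~\ref{t:poly} is $\beta_U=\frac13$.
\end{example}

\begin{example}[\textbf{Even cycle}]
Take an even cycle of length at least $6$ and $\beta_V>\beta_U$. In the units of~\cite{BHNT}, $\Gamma\asymp\lambda_V\lambda_U$. There is a maximal independent set other than $U$ and $V$, and it can be left only through a deactivation, so $\check\Gamma$ is at least of order $\lambda_V$. The condition $\check\Gamma=o(\sqrt\Gamma)$ therefore fails for all such exponents, while Theorem~\ref{t:defect} applies.
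\end{example}

\paragraph*{Outline of remainder}
Section~\ref{s:mono} proves the basic two-sided estimate. Section~\ref{s:geo} bounds the defect. Section~\ref{s:proofs} completes the proofs.

\section{Exploiting the monotone structure}\label{s:mono}

Section~\ref{s:escape} attaches an escape rate to every state. Section~\ref{s:balance} reduces the problem to bounding the probability of being away from $u$ before the crossover. Section~\ref{s:last} bounds that probability.

In this section the rates are right-continuous step functions on $[0,\infty)$ with finitely many jumps, and $\bar\delta:=\sup_{s\geq0}\delta(s)$. In particular, $T_v<\infty$ almost surely.

\subsection{Escape rates}\label{s:escape}

For $y\neq v$, let $D_y:=\{z\in\cX\colon z\subseteq y\}$ and $h^y_s(z):=\PP^{(s)}_z(T_{D_y}<T_v)$. By monotonicity, $h^y_s(z)$ is non-increasing in $z$ and in $s$, and
\begin{equation}\label{e:future}
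\PP_{s,z}(T_{D_y}<T_v)\leq h^y_s(z).
\end{equation}
For $z\in D_y$, put
\[
\nu^y_s(z):=-Q_sh^y_s(z)=\sum_{z'\neq z}q_s(z,z')\,[1-h^y_s(z')]\ \geq0,\qquad a_s(y):=\nu^y_s(y).
\]
Thus $h^u_s=h_s$ and $a_s(u)=\nu(s)$. The next two lemmas say that successful excursions pass through $y$ at rate at most $\delta(s)a_s(y)$, and that the time spent at $y$ is at most of order $1/a_s(y)$.

\begin{lemma}[\textbf{Flux through a state}]\label{l:flux}
For all $s\ge0$ and $y\neq v$,
\begin{equation}\label{e:defect}
\delta(s)=\sum_{z\neq u}w_s(z)h_s(z),\qquad \nu(s)-\nu^y_s(u)\leq\delta(s)\,a_s(y).
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $s$. If $f(v)=0$, then reversibility gives
\[
\sum_zw(z)h(z)\,(-Qf)(z)=\sum_zw(z)f(z)\,(-Qh)(z)=\nu f(u).
\]
The choice $f(z)=\EE_z[T_v]$ gives the identity in~\eqref{e:defect}. The choice $f=h^y$ gives
\[
\nu=\nu^y(u)+\sum_{z\in D_y\setminus\{u\}}w(z)h(z)\,\nu^y(z).
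\]
It remains to check that $\nu^y(z)\leq\nu^y(y)$ for $z\in D_y$. Only moves $z\to z\cup\{i\}$ with $i\notin y$ contribute to $\nu^y(z)$. For such a move, $y\to y\cup\{i\}$ is allowed as well and has the same rate, and $h^y(y\cup\{i\})\leq h^y(z\cup\{i\})$.
\end{proof}

\begin{lemma}[\textbf{Occupation bound}]\label{l:occ}
For all $s\geq0$ and $z\in\cX$, $\ \EE_{s,z}\big[\int_s^{T_v}a_r(X(r))\,\dd r\big]\leq n$.
\end{lemma}

\begin{proof}
Fix $y\neq v$. Away from $v$ we have $Q_rh^y_r\leq-a_r(y)\mathbf 1_{\{y\}}$, and $h^y_r$ can only decrease when the rates jump. Hence
\[
h^y_t\big(X(t\wedge T_v)\big)+\int_s^{t\wedge T_v}a_r(y)\mathbf 1_{\{X(r)=y\}}\,\dd r,\qquad t\geq s,
\]
is a supermartingale with initial value at most $1$. So the integral up to $T_v$ has mean at most $1$. Now sum over $y$.
\end{proof}

\subsection{A balance equation}\label{s:balance}

Let
\[
p_t(z):=\PP_u(X(t)=z,\ T_v>t),\qquad m(t):=\sum_{z\neq u}p_t(z),\qquad \bar m:=\sup_{t\geq0}m(t).
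\]
At time $0$ the law of $X$ is bounded pointwise by $w_0$. Between jumps of the rates the measure $w_t$ is invariant, and at a jump it increases. Therefore
\begin{equation}\label{e:pw}
p_t(z)\leq w_t(z)\qquad\text{for all } t \text{ and } z.
\end{equation}
The effect of the jumps is measured by
\[
J:=\sum_r\sum_{z\neq u,v}p_r(z)\,[h_{r-}(z)-h_r(z)]\ \geq0,
\]
where $r$ runs over the jump times of the rates.

\begin{lemma}[\textbf{Balance}]\label{l:balance}
For all $t\geq0$,
\begin{equation}\label{e:sand}
\ee^{-\Lambda(t)}-\bar\delta-J\ \leq\ p_t(u)\ \leq\ \PP_u(T_v>t)\ \leq\ \ee^{-\Lambda(t)}+\bar\delta+\bar m .
\end{equation}
Moreover,
\begin{equation}\label{e:J}
\int_0^\infty\nu(r)p_r(u)\,\dd r=1-J,\qquad J\leq2n\sqrt{\bar\delta\,\bar m}.
\end{equation}
For constant rates, $J=0$ and $\bar m\leq\delta$.
\end{lemma}

\begin{proof}
Let $\Phi(t):=\sum_zp_t(z)h_t(z)$. Then $\Phi(0)=1$ and $\Phi(\infty)=0$. Between jumps $\Phi'(t)=-\nu(t)p_t(u)$, and the jumps of $\Phi$ are downwards with total size $J$. This proves the identity in~\eqref{e:J}.

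By \eqref{e:defect} and~\eqref{e:pw}, $0\leq\Phi(t)-p_t(u)\leq\bar\delta$. So between jumps the derivative of $\ee^{\Lambda}\Phi$ lies in $[0,\bar\delta\nu\ee^{\Lambda}]$. Integrating, we get $-J\leq\Phi(t)-\ee^{-\Lambda(t)}\leq\bar\delta$. Since $\PP_u(T_v>t)=p_t(u)+m(t)$, this gives~\eqref{e:sand}.

Because $p_r(z)$ is continuous in $r$, we have $p_r(z)\leq w_{r-}(z)\leq\bar\delta/h_{r-}(z)$ for $z\neq u,v$. Also $p_r(z)\leq\bar m$. Taking the geometric mean of these two bounds, we obtain
\[
J\leq\sqrt{\bar\delta\,\bar m}\sum_{z\neq u,v}\sum_r\frac{h_{r-}(z)-h_r(z)}{\sqrt{h_{r-}(z)}}
\leq n\sqrt{\bar\delta\,\bar m}\int_0^1\frac{\dd x}{\sqrt x}=2n\sqrt{\bar\delta\,\bar m}.
\]
For constant rates, reversibility gives $p_t(z)=w(z)\,\PP_z(X(t)=u,\ T_v>t)\leq w(z)h(z)$. Hence $\bar m\leq\delta$.
\end{proof}

\subsection{The last excursion}\label{s:last}

The bound~\eqref{e:pw} is useless for states of large weight. To control them we sort the successful excursion according to the set of states it visits.

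\begin{proposition}[\textbf{Two-sided estimate}]\label{p:two}
Let $K:=n2^{n+1}$. Then $\bar m\leq6K^2\bar\delta$ and $J\leq K^2\bar\delta$. Consequently, with $A=7K^2$,
\begin{equation}\label{e:two}
\ee^{-\Lambda(t)}-A\bar\delta\ \leq\ \PP_u(X(t)=u,\ T_v>t)\ \leq\ \PP_u(T_v>t)\ \leq\ \ee^{-\Lambda(t)}+A\bar\delta .
\end{equation}
\end{proposition}

\begin{proof}
Let $S$ be the time of the last jump out of $u$ before $T_v$. Let $\cR\subseteq\cX\setminus\{u,v\}$ be the non-empty set of states visited during $[S,T_v)$.

\smallskip\noindent\textsl{Step 1: the start of the excursion.}
For $y\neq v$, the measure $\PP_u(S\in\dd r,\ \cR\cap D_y=\varnothing)$ counts the jumps out of $u$ before $T_v$ after which $v$ is hit before $D_y$. Its density is therefore
\[
f^y(r)=p_r(u)\sum_{z\neq u}q_r(u,z)\,\PP_{r,z}(T_v<T_{D_y})\ \geq\ p_r(u)\,\nu^y_r(u),
\]
where we used~\eqref{e:future}. In particular $f^u$ is the density of $S$. So the function $b(r):=f^u(r)-p_r(u)\nu(r)$ is non-negative, and its integral equals $J$ by~\eqref{e:J}.

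Fix a non-empty set $R\subseteq\cX\setminus\{u,v\}$. For each $y\in R$, the density of $S$ on the event $\{\cR=R\}$ is at most $f^u(r)-f^y(r)$. By Lemma~\ref{l:flux}, this is at most $b(r)+\bar\delta a_r(y)$. Hence
\begin{equation}\label{e:dens}
\PP_u(S\in\dd r,\ \cR=R)\leq\big[b(r)+\bar\delta\,a_r(R)\big]\,\dd r,\qquad a_r(R):=\min_{y\in R}a_r(y).
\end{equation}

\smallskip\noindent\textsl{Step 2: the length of the excursion.}
Fix $t$. Choose $s\in[0,t]$ with $\int_s^ta_r(R)\,\dd r=K$, and take $s=0$ if there is no such point. By~\eqref{e:dens},
\[
\PP_u(s\leq S\leq t,\ \cR=R)\leq J+K\bar\delta .
\]
The event $\{S<s,\ T_v>t,\ \cR=R\}$ is empty if $s=0$. Otherwise it forces $X$ to stay in $R$ throughout $[s,t]$. In that case $X(s)\neq u$, $T_v>s$ and $\int_s^{T_v}a_r(X(r))\,\dd r\geq K$. By the Markov property at time $s$, Lemma~\ref{l:occ} and Markov's inequality, the event has probability at most $\bar m\,n/K$. Summing over the at most $2^n$ sets $R$, we get
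\[
\PP_u(S\leq t<T_v)\leq2^n(J+K\bar\delta)+\tfrac12\bar m .
\]

\smallskip\noindent\textsl{Step 3: closing the estimate.}
If $X(t)\neq u$ and $t<S$, then the process returns to $u$ before it hits $v$. By \eqref{e:future}--\eqref{e:pw}, this has probability at most $\sum_{z\neq u}p_t(z)h_t(z)\leq\bar\delta$. Hence $m(t)\leq\bar\delta+\PP_u(S\leq t<T_v)$. Take the supremum over $t$ and use~\eqref{e:J} to find
\[
\bar m\leq2\bar\delta+2^{n+1}(J+K\bar\delta)\leq2K\sqrt{\bar\delta\,\bar m}+K^2\bar\delta .
\]
It follows that $\bar m\leq(1+\sqrt2)^2K^2\bar\delta\leq6K^2\bar\delta$, and then $J\leq2\sqrt6\,nK\bar\delta\leq K^2\bar\delta$. Insert these bounds into~\eqref{e:sand}.
\end{proof}

\section{Back to the geometry of the graph}\label{s:geo}

In this section the rates are constant. Section~\ref{s:chain} finds an increasing path from $u$ to $v$ that is optimal up to a constant. Section~\ref{s:seed} uses it to grow any state to $v$, which bounds the defect.

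\subsection{Increasing paths}\label{s:chain}

Let $c(x,x'):=w(x)q(x,x')$ be the conductance of an edge of $\cX$. Adding a node $i$ to $x$ has conductance $w(x)$ if $i\in U$, and $\lambda_iw(x)$ if $i\in V$. From~\eqref{e:w} we have
\begin{equation}\label{e:mod}
w(x\cup y)\,w(x\cap y)=w(x)\,w(y).
\end{equation}
Summing $-w\,Qh$ over a set $B\subseteq\cX$ with $u\in B$ and $v\notin B$ gives
\begin{equation}\label{e:cut}
\nu=\sum_{x\in B,\ x'\notin B}c(x,x')\,[h(x)-h(x')].
\end{equation}
A \emph{chain} is a path in $\cX$ that adds one node at each step. Its \emph{width} is the smallest conductance of its steps.

\begin{lemma}[\textbf{Chains}]\label{l:chain}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If there is a chain of width $W$ from $x$ to $v$, then $h(x)\leq n\nu/W$.
\item There is a chain from $u$ to $v$ of width at least $\nu/n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
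(i) For $B=\{z\colon|z|\leq l\}$, all terms in~\eqref{e:cut} are non-negative because $h$ is non-increasing. So each term is at most $\nu$. Hence $h$ drops by at most $\nu/W$ at each of the fewer than $n$ steps of the chain.

(ii) Let $B$ consist of $u$ and the states reachable from $u$ by chains of width at least $\nu/n^2$. Suppose that $v\notin B$. The terms in~\eqref{e:cut} with $x'\subset x$ are non-positive, and those with $x'\supset x$ are smaller than $\nu/n^2$. So their sum is smaller than $\nu$, a contradiction.
\end{proof}

\subsection{Seeds and growth}\label{s:seed}

We now impose Assumption~\ref{a:geo}. Call a state $x\neq u$ \emph{heavy} if $w(x)>1/\lambda_U$. A heavy state contains a node of $V$. A \emph{seed at $j\in V$} is a chain $u=z_0\subset\dots\subset z_M$ such that:
\begin{enumerate}[label=(S\arabic*),itemsep=0pt]
\item its width is at least $\nu/n^2$;
\item no heavy state is contained in $z_{M-1}$;
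\item $w(x)\leq w(z_M)$ for all states $x$ with $u\neq x\subseteq z_M$;
\item the first node of $V$ that it adds is $j$.
\end{enumerate}

\begin{lemma}[\textbf{Existence of seeds}]\label{l:seed}
If a heavy state exists, then there is a seed at every $j\in V$.
\end{lemma}

\begin{proof}
Let $(y_l)$ be the chain from Lemma~\ref{l:chain}(ii).

\smallskip\noindent\textsl{Case (a).}
Let $r$ be the first index such that $y_r$ contains a heavy state. Let $z$ have maximal weight among the states with $u\neq z\subseteq y_r$. Then $z$ is heavy, so $z\not\subseteq y_{r-1}$. After deleting repetitions, $(y_l\cap z)_{l\leq r}$ is a chain that ends with $y_{r-1}\cap z$ and $z$. It therefore satisfies (S2) and (S3). By~\eqref{e:mod} and the choice of $z$,
\[
w(y_l\cap z)=w(y_l)\,\frac{w(z)}{w(y_l\cup z)}\geq w(y_l),\qquad l\le r,
\]
which gives (S1). So we have a seed at some node of $V$. Automorphisms carry it to all other nodes of $V$.

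\smallskip\noindent\textsl{Case (b).}
By truncating the numberings, we may take $k\ge1$ minimal with $\lambda_V^k>\lambda_U^{I(k)-1}$. Take an isoperimetric numbering $j=j_1,\dots,j_k$. Form the chain that, for $l=1,\dots,k$, adds the missing neighbours of $j_l$ and then $j_l$.

A state with $l$ nodes in $V$ has weight at most $\lambda_V^l\lambda_U^{-I(l)}$. So no state with fewer than $k$ nodes in $V$ is heavy. The final state of the chain is heavy, and all states strictly contained in it have fewer than $k$ nodes in $V$. This gives (S2)--(S4).

For (S1) we compare with $(y_l)$. Our chain adds its $l$-th node of $V$ with conductance $\lambda_V^l\lambda_U^{-I(l)}$, and no chain from $u$ can do better at that step. For $I(l-1)<r\leq I(l)$, our chain adds its $r$-th node of $U$ with conductance $\lambda_V^{l-1}\lambda_U^{1-r}$. Again no chain from $u$ can do better, because a state with $r-1<I(l)$ nodes in $U$ has at most $l-1$ nodes in $V$. Hence our chain is at least as wide as $(y_l)$.
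\end{proof}

\begin{proposition}[\textbf{Growth from any state}]\label{p:growth}
For every $x\neq u$, $\ w(x)h(x)\leq n^3/\lambda_U$.
\end{proposition}

\begin{proof}
We may assume that $x\neq v$ and that a heavy state exists. Since $G$ is connected, some edge of $G$ joins a node $i\in x$ to a node $j\notin x$. By the definition of $\cX$, we have $i\in U$ and $j\in V$.

Take a seed $(z_l)_{l\le M}$ at $j$. The nodes it adds before $j$ lie in $U$ and include $i$. Permuting them preserves (S1)--(S4), so we may assume that $z_1=\{i\}$. Consider the chain $x_l:=x\cup z_l$, with repetitions deleted.

A non-trivial step $x_{l-1}\to x_l$ has $l\geq2$. So $x\cap z_{l-1}$ contains $i$, and by (S2) its weight is at most $1/\lambda_U$. From~\eqref{e:mod} and (S1) we get
\[
c(x_{l-1},x_l)=c(z_{l-1},z_l)\,\frac{w(x)}{w(x\cap z_{l-1})}\geq\frac{\nu\lambda_Uw(x)}{n^2}.
\]
The last state $x_M$ contains $j$, so it is strictly larger than $x$. By (S3), its weight satisfies $w(x_M)=w(x)w(z_M)/w(x\cap z_M)\geq w(x)$.

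Repeating the construction from $x_M$ until $v$ is reached, we obtain a chain from $x$ to $v$ of width at least $\nu\lambda_Uw(x)/n^2$. Now apply Lemma~\ref{l:chain}(i).
\end{proof}

\section{Proof of the main theorems}\label{s:proofs}

Section~\ref{s:pmain} treats general monotone rates, Section~\ref{s:psharp} proves sharpness, and Section~\ref{s:ppoly} treats polynomial rates.

\subsection{Monotone rates}\label{s:pmain}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The bounds in (i) and (iii) are non-decreasing in $t$, so it suffices to estimate the difference at time $t$ itself. Replace $\lambda_i(s)$ by $\lambda_i(\min\{t,\lfloor ks\rfloor/k\})$. These are monotone step functions, all of whose defects are at most $\bar\delta:=\bar\delta(t)$. As $k\to\infty$ they converge to the original rates boundedly and almost everywhere on $[0,t]$. Hence $\Lambda(t)$ converges, and the law of the path on $[0,t]$ converges in total variation. We may therefore work with step functions. In particular, \eqref{e:two} holds for all monotone rates, which proves (i).

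For $0=t_0<\dots<t_k=t$, the Markov property and monotonicity give
\begin{equation}\label{e:prod}
\prod_{l=1}^k\PP_{t_{l-1},u}\big(X(t_l)=u,\ T_v>t_l\big)\ \leq\ \PP_u(T_v>t)\ \leq\ \prod_{l=1}^k\PP_{t_{l-1},u}(T_v>t_l).
\end{equation}
Write $\Lambda_l:=\Lambda(t_l)-\Lambda(t_{l-1})$.

For (ii), choose $k\leq1+\Lambda(t)$ intervals with $\Lambda_l\leq1$. By~\eqref{e:two}, each factor in~\eqref{e:prod} lies between $\ee^{-\Lambda_l}(1-\ee A\bar\delta)$ and $\ee^{-\Lambda_l}(1+\ee A\bar\delta)$. Take logarithms and use $|\log(1+x)|\leq2|x|$ for $|x|\leq\frac12$.

For (iii), put $L:=\log[\nu(t)/\nu(0)]$. Cut $[0,t)$ into at most $k$ half-open intervals on each of which $\log\nu$ varies by at most $L/k$. The events in~\eqref{e:prod} are decreasing, so on each interval we may compare with the processes frozen at its first and last step. By Lemma~\ref{l:balance} for constant rates, the factors on the right are at most $\exp(-\ee^{-L/k}\Lambda_l)+2\bar\delta$. The factors on the left are at least $\exp(-\ee^{L/k}\Lambda_l)-\bar\delta$.

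In a product of numbers in $[0,1]$ the errors add. Moreover, $x\mapsto\exp(-\ee^x\Lambda(t))$ is Lipschitz with constant $1/\ee$. Therefore
\[
\big|\PP_u(T_v>t)-\ee^{-\Lambda(t)}\big|\leq2k\bar\delta+\frac{L}{\ee k}.
\]
Choose $k=1+\lfloor\frac12\sqrt{L/\bar\delta}\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:defect}]
The upper bound follows from~\eqref{e:defect} and Proposition~\ref{p:growth}. For the lower bound, let $i\in U$. Since $d\geq2$, no node of $V$ can be added to $\{i\}$, so $h(\{i\})\geq\lambda_U/(\lambda_U+|U|-1)$. By~\eqref{e:defect}, $\delta\geq|U|/(\lambda_U+|U|-1)\geq1/\lambda_U$. The last claim follows from Theorem~\ref{t:main}(i).
\end{proof}

\subsection{Sharpness}\label{s:psharp}

\begin{proof}[Proof of Proposition~\ref{p:sharp}(i)]
For constant rates, monotonicity gives $\EE_x[T_v]\leq\EE_u[T_v]$ for all $x$. Hence $\EE_u[T_v]\leq\EE_u[T_v\wedge t]+\PP_u(T_v>t)\,\EE_u[T_v]$, that is,
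\begin{equation}\label{e:nbu}
\PP_u(T_v\leq t)\leq\frac{\nu}{1+\delta}\int_0^t\PP_u(T_v>s)\,\dd s .
\end{equation}
With $t=1/\nu$ and $\alpha:=1-1/\ee$, this gives $(1+\delta)(\alpha-\cE(t))\leq\alpha+\cE(t)$. Thus $\cE(t)\geq\alpha\delta/(2+\delta)\geq\frac15\min\{\delta,1\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}(ii)]
We build a tree with many arms. One arm at a time stores probability about $\eta$, which is then released towards $v$.

\smallskip\noindent\textsl{Construction.}
Fix $M$ with $(1+\eta)^{-M}<\eta$. Let $U=\{i_0,\dots,i_M\}$ and $V=\{j_l,j_l',g_l\colon1\leq l\leq M\}$, with $N(j_l)=N(j'_l)=\{i_l\}$ and $N(g_l)=\{i_0,i_l\}$. The $l$-th \emph{arm} is $B_l:=\{i_l,j_l,j'_l\}$. With a parameter $\lambda\to\infty$, put
\[
\rho_k:=\lambda^{2(M+1-k)},\qquad R:=\rho_0^2,\qquad H:=R^{M+1}.
\]
The nodes $i_0$ and $i_l$, $l\geq1$, have constant rates $H$ and $\rho_l^2/\eta$. Time is divided into phases $k=0,\dots,M$ of lengths $\rho_k/\lambda$, and $t$ is the end of phase $M$. In phase $k$:
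\begin{itemize}[itemsep=0pt]
\item $j_l$ and $j_l'$ have rate $\rho_l$ if $l\leq k+1$, and rate $1$ otherwise;
\item $g_l$ has rate $H$ if $l\leq k$, and rate $R$ otherwise.
\end{itemize}
These rates are monotone. In phase $k$, the factor that $x\cap B_l$ contributes to $w(x)$ is $1$ if this set is empty, $\eta$ if it equals $B_l$ and $l\leq k+1$, and $O(1/\rho_l)$ in all other cases.

\smallskip\noindent\textsl{The escape rate.}
In phase $k$, apply~\eqref{e:cut} to the set of states that contain no $g_l$ at all, and no $j_l,j_l'$ with $l\leq k$. Every edge leaving this set has conductance $O(1/\rho_k)$. Hence $\nu=O(1/\rho_k)$ in phase $k$, and $\Lambda(t)=O(1/\lambda)$.

\smallskip\noindent\textsl{The defect.}
In phase $k$, call $x$ \emph{armed} if $i_l\in x$ for some $1\leq l\leq k$. From an armed state, add the missing nodes in the following order: $i_0,g_l$, then the pairs $i_r,g_r$, then the rest. Each node of $U$ is followed by a node of $V$ with at least the same rate, and all rates are at least $1$. So this chain has width at least $w(x)$, and Lemma~\ref{l:chain}(i) gives $w(x)h(x)\leq n\nu\to0$.

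An unarmed state containing $i_0$ has weight at most $R^M/H\to0$. The other unarmed states have weight $o(1)$, except for $u$ and, if $k<M$, the state $B_{k+1}$ of weight $\eta$. By~\eqref{e:defect}, $\bar\delta(t)\leq\eta+o(1)$.

\smallskip\noindent\textsl{The crossover.}
We use a standard fact about reversible chains~\cite{BdH}. From any initial state, the mean time spent at $x$ before hitting $y$ is at most $w(x)$ times the sum of the inverse conductances along any path from $x$ to $y$. In particular, with the rates of any one phase, the mean time spent in armed states before $T_v$ is at most $n^2$.

Let $Y^k$ be the process on the isolated arm $B_k$, driven by the same clocks as $X$. Then $Y^k\subseteq X$, and $Y^1,\dots,Y^M$ are independent. By the fact above, with the rates of phase $k-1$ the process $Y^k$ reaches its maximal state $B_k$ in mean time $O(\rho_k)$. By monotonicity, this also bounds its mean coupling time. Phase $k-1$ has length $\lambda\rho_k$, so $Y^k=B_k$ at the start of phase $k$ with probability $\eta/(1+\eta)+o(1)$.

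On this event, the probability that $j_k$ and $j_k'$ are simultaneously inactive within the next $\lambda$ time units is $O(\lambda/\rho_k)=o(1)$. If that does not happen, then $X$ stays armed during these $\lambda$ time units, which lie within phase $k$. The probability of staying armed that long without hitting $v$ is at most $n^2/\lambda$. Hence $\PP_u(T_v>t)\leq(1+\eta)^{-M}+o(1)$, and it remains to take $\lambda$ large.
\end{proof}

\subsection{Polynomial rates}\label{s:ppoly}

We use Kirchhoff's formulas, which follow from the matrix-tree theorem~\cite{Cha}. Weight each subgraph of $\cX$ by the product of its conductances. Let $Z$ be the total weight of the spanning forests with two components that separate $u$ from $v$. Then $Z\nu$ is the total weight of the spanning trees, and $Zh(x)$ is the total weight of those forests in which $x$ is joined to $u$.

By~\eqref{e:defect}, both $\nu$ and $\delta$ are therefore ratios of polynomials in $(\lambda_U,\lambda_V)$ with non-negative coefficients. Their logarithms are thus Lipschitz in $(\log\lambda_U,\log\lambda_V)$. Writing $C,c$ for positive constants independent of $\lambda$, we obtain
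\begin{equation}\label{e:lip}
\Big|\log\frac{\nu(t)}{\nu(0)}\Big|+\Big|\log\frac{\delta(t)}{\delta(0)}\Big|\leq C\,\frac t\lambda,\qquad 0\le t\leq\theta t_* .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
\textsl{Part (i).}
The bound $\cE(\theta t_*)=O(\delta(0))$ follows from Theorem~\ref{t:main}(i) and~\eqref{e:lip}. Comparison with the process frozen at time $t$, together with~\eqref{e:nbu}, gives
\begin{equation}\label{e:early}
\PP_u(T_v\leq t)\leq\frac{t\,\nu(t)}{1+\delta(t)} .
\end{equation}
If $\lambda\nu(0)\to0$, then both $\PP_u(T_v\leq\theta t_*)$ and $\Lambda(\theta t_*)$ tend to $0$.

Suppose that neither $\lambda\nu(0)$ nor $\delta(0)$ tends to $0$. Each is asymptotic to a constant times a power of $\lambda$, so both are bounded below. For small fixed $\tau>0$, the time $t:=\tau/\nu(0)$ is then at most $\theta t_*$. By \eqref{e:lip} and~\eqref{e:early}, $\PP_u(T_v\leq t)\leq\tau\ee^{C\tau}/(1+c)$, with $C,c$ independent of $\tau$. On the other hand, $1-\ee^{-\Lambda(t)}\geq1-\ee^{-\tau}$. For small $\tau$ the second bound exceeds the first, so $\cE(\theta t_*)\not\to0$.

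\smallskip\noindent\textsl{Preparation for (ii) and (iii).}
Assumption~\ref{a:geo} persists as long as $\lambda_U(t)\geq1$. At such times, Theorem~\ref{t:defect} bounds $\bar\delta(t)$ and $\cE(t)$ by $C/\lambda_U(t)$. We also claim that, for $\lambda_U\ge1$,
\begin{equation}\label{e:deg}
\nu\leq n^2\lambda_U^{1-d},\qquad\text{and}\qquad \nu\geq n^{-1}\lambda_U^{1-d}\quad\text{if }\lambda_V\geq\lambda_U^d .
\end{equation}
The first bound is~\eqref{e:cut} with $B=\{x\colon|x|<d\}$. For the second, add the nodes of $V$ one by one, each preceded by its missing neighbours. This chain has width at least $\lambda_U^{1-d}$, and Lemma~\ref{l:chain}(i) applies with $x=u$.

\smallskip\noindent\textsl{Part (ii).}
Let $t_1:=t_*-\log\lambda$, so that $\cE(t_1)\to0$. By~\eqref{e:deg}, there is a $\kappa_0>0$ such that $\nu(t_*-r)\geq c/r$ for $\log\lambda\leq r\leq\lambda^{\kappa_0}$. Hence $\Lambda(t_1)\to\infty$. So $\ee^{-\Lambda(t)}$ and $\PP_u(T_v>t)$ both tend to $0$ uniformly in $t\geq t_1$, and $\cE(\infty)\to0$.

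Now let $\lambda\nu(0)\to0$. Each step of a chain has conductance $\lambda_V^a\lambda_U^{-b}$ for some integers $a,b\geq0$. By Lemma~\ref{l:chain}, uniformly in $0<r\leq t_*$,
\begin{equation}\label{e:maxmin}
\nu(t_*-r)\asymp\max_{\text{chains from $u$ to $v$}}\ \min_{\text{steps}}\ \lambda^{a\beta_V}r^{-b\beta_U}.
\end{equation}
Give each step the exponent $a\beta_V+\xi(1-b\beta_U)$, and let $F(\xi)$ be the corresponding max--min. Then $F$ is continuous, $F\geq0$ on $(0,\kappa_0]$, and $F(1)<0$. Let $\kappa$ be its largest zero in $(0,1)$.

By~\eqref{e:maxmin}, $\lambda^\kappa\nu(t_*-\lambda^\kappa\sigma)\asymp1$ for each $\sigma>0$. The limit $\psi(\sigma)$ exists by Kirchhoff's formulas, because both rates are asymptotic to constants times powers of $\lambda$. We next bound its two tails.

Since $F<0$ on $(\kappa,1]$, every chain has a step whose exponent is at most $0$ at $\kappa$ and negative at some larger point. Such a step has $b\beta_U>1$. So there is an $\alpha>1$ such that $\lambda^\kappa\nu(t_*-\lambda^\kappa\sigma)\leq C\sigma^{-\alpha}$ for $1\leq\sigma\leq t_*\lambda^{-\kappa}$. Dominated convergence gives $\Lambda(t_*-\lambda^\kappa\sigma)\to\int_\sigma^\infty\psi(r)\,\dd r<\infty$, and the stated limit follows from $\cE(\infty)\to0$.

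Since $F(\kappa)=0$, some chain has only non-negative exponents at $\kappa$. Its steps with exponent $0$ have $b\beta_U\geq1$. So $\psi(\sigma)\geq c/\sigma$ for $\sigma\leq1$. Hence the limit is a probability law on $(0,\infty)$.

Finally, $a\beta_V=\kappa(b\beta_U-1)$ for some step. If $\beta_U$ is irrational, then $a\neq0$ and $\beta_V/(\kappa\beta_U)=(b-1/\beta_U)/a$ is irrational. The numerator and denominator of $\nu$ then each have a single dominant monomial. So $\psi$ is a constant times a power of $\sigma$, and the law is Fr\'echet.

\smallskip\noindent\textsl{Part (iii).}
Fix a large $L$. By~\eqref{e:deg}, $\Lambda(t_*-L)\leq CL^{1-\beta_U(d-1)}$, and we also have $\bar\delta(t_*-L)\leq CL^{-\beta_U}$. So~\eqref{e:two} gives
\begin{equation}\label{e:restart}
\PP_u\big(X(t_*-L)=u,\ T_v>t_*-L\big)\geq1-\eta_L
\end{equation}
for all large $\lambda$, where $\eta_L\to0$ as $L\to\infty$. Thus the laws of $T_v-t_*$ under $\PP_u$ and $\PP_{t_*-L,u}$ differ by at most $\eta_L$ in total variation.

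Measure time from $t_*$. On $[-L,\infty)$, only the activation clocks of $V$ have rates that depend on $\lambda$, and these rates tend to infinity uniformly. Use one realisation of the other clocks for all $\lambda$. They ring finitely often in bounded intervals. So under $\PP_{t_*-L,u}$, the variable $T_v-t_*$ converges in probability to the crossover time of the process in which unblocked nodes of $V$ activate instantly. That time is finite, because no node of $U$ activates after $t_*$. Letting $L\to\infty$ shows that the laws of $T_v-t_*$ under $\PP_u$ are Cauchy in the Prokhorov metric. Hence they converge.

Now choose $L$ with $\eta_L\leq\frac12$. A given active node stays active for $L+r$ time units with probability $\ee^{-(L+r)}$. So~\eqref{e:restart} gives $\PP_u(T_v>t_*+r)\geq\frac12\ee^{-(L+r)}$ for all $r\geq0$, and the limit is unbounded above. Since $\ee^{-\Lambda(t_*+r)}\leq\ee^{-|U|r}\leq\ee^{-2r}$, taking $r$ large also shows that $\cE(\infty)\not\to0$.
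\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AV} A.~Aleksian and S.~Villeneuve. Freidlin--Wentzell type exit-time estimates for time-inhomogeneous diffusions and their applications. arXiv:2501.11797.

\bibitem{Ber} N.~Berglund. An Eyring--Kramers law for slowly oscillating bistable diffusions. arXiv:2007.08443.

\bibitem{BHNS1} S.~Borst, F.~den Hollander, F.~R.~Nardi and M.~Sfragara. Transition time asymptotics of queue-based activation protocols in random-access networks. \emph{Stochastic Process. Appl.} 130 (2020), 7483--7517.

\bibitem{BHNS2} S.~Borst, F.~den Hollander, F.~R.~Nardi and M.~Sfragara. Wireless random-access networks with bipartite interference graphs. arXiv:2001.02841.

\bibitem{BHNT} S.~Borst, F.~den Hollander, F.~R.~Nardi and S.~Taati. Crossover times in bipartite networks with activity constraints and time-varying switching rates. \emph{Ann. Appl. Probab.} 32 (2022), 4279--4314. Statements are cited from arXiv:1912.13011.

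\bibitem{BdH} A.~Bovier and F.~den Hollander. \emph{Metastability: A Potential-Theoretic Approach}. Springer, 2015.

\bibitem{Cha} S.~Chaiken. A combinatorial proof of the all minors matrix tree theorem. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 319--329.

\bibitem{DHZ} A.~Dembo, R.~Huang and T.~Zheng. Random walks among time increasing conductances: heat kernel estimates. arXiv:1705.07534.

\bibitem{FMNS} R.~Fernandez, F.~Manzo, F.~R.~Nardi and E.~Scoppola. Asymptotically exponential hitting times and metastability: a pathwise approach without reversibility. arXiv:1406.2637.

\bibitem{HNT} F.~den Hollander, F.~R.~Nardi and S.~Taati. Metastability of hard-core dynamics on bipartite graphs. \emph{Electron. J. Probab.} 23 (2018). arXiv:1710.10232.

\bibitem{MS} A.~Montanari and A.~Saberi. Convergence to equilibrium in local interaction games and Ising models. arXiv:0812.0198.

\bibitem{Mou} N.~Moumeni. Quantitative merging for time-inhomogeneous Markov chains in non-decreasing environments via functional inequalities. arXiv:2404.11432.

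\end{thebibliography}

\end{document}
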